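\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\bE}{\mathbf E}
\newcommand{\bd}{\mathbf d}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}

\title{Framed instanton homology without equivariant transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of Miller Eismeier's framed instanton homology $\widetilde I$, together with its $H_*(SO(3))$-action and its cobordism maps. The groups are the homology of a finitely generated Morse complex. The cobordism maps are defined by a perturbation which breaks the $SO(3)$ symmetry, and the action is recovered from families of such maps. The construction works over any commutative ring, needs no signature data, and applies to every cobordism.
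\end{abstract}

\maketitle

\section{Introduction}

Floer's instanton homology \cite{Fl} is the Morse homology of the Chern--Simons functional on the space of connections modulo gauge. That space is singular at the reducible connections, which confines the original theory to integer homology spheres and to bundles without reducible flat connections. The singularities disappear if one also records a frame of the adjoint bundle at a basepoint. The result is a manifold $\widetilde{\mathcal B}$ with an action of $SO(3)$, on which the functional is at best Morse--Bott. Floer theory on this manifold was studied in characteristic zero by Austin and Braam \cite{AB} and by Donaldson \cite[Chapter 7]{Do2}.

Miller Eismeier \cite{ME} constructed the theory with general coefficients. Call a $U(2)$-bundle $E$ over a closed 3-manifold $Y$ \emph{weakly admissible} if $b_1(Y)=0$ or if $c_1(E)$ mod $2$ has no torsion integral lift. His main theorem \cite[Theorem 1.1]{ME} assigns to such a pair, with a choice of ``signature data'', a relatively $\Z/8$-graded $H_*(SO(3);R)$-module $\widetilde I$, functorially for a certain class of cobordisms. All his perturbations are $SO(3)$-invariant. The proof therefore classifies the reducible instantons, computes their normal indices, and establishes transversality normal to the reducible locus. The signature data and the conditions on cobordisms exclude the cases in which this transversality fails. Since the complex is of Morse--Bott type, the proof also needs corner structures on higher-dimensional moduli spaces, and a chain theory adapted to them.

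Daemi and Miller Eismeier \cite{DME} later removed the dependence on signature data and enlarged the class of cobordisms, by analyzing the obstructed reducibles. A finitely generated cellular model, due to Daemi, Miller Eismeier and Scaduto, is presented in \cite[\S4]{DLME}. These constructions also begin with equivariant moduli spaces.

Here we give up the symmetry, and recover it after passing to homology. Let $\mathsf{Cob}$ be the category whose objects are based 3-manifolds with weakly admissible bundles. Its morphisms are the diffeomorphism classes of \emph{all} cobordisms, equipped with a $U(2)$-bundle, a homology orientation, and a homotopy class of paths between the basepoints.

\begin{theorem}\label{main}
For any commutative ring $R$, the Morse homology of $\widetilde{\mathcal B}$ defines a functor $\widetilde I$ from $\mathsf{Cob}$ to relatively $\Z/8$-graded right $H_*(SO(3);R)$-modules. For the trivial bundle over a rational homology sphere, the grading lifts to an absolute one.
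\end{theorem}

The cobordism category of \cite{ME} maps to $\mathsf{Cob}$ by forgetting its extra data, so this contains \cite[Theorem 1.1]{ME}. In Section \ref{sec:compare} we check that the modules and maps are those of \cite{ME}, up to sign conventions. The action is constructed on homology, as in that theorem. We do not treat the further theories $I^\pm$ and $I^\infty$, which require a chain-level action.

The proof has three parts. Throughout, the unknowns are a connection $A$ and a frame $\Phi$ along the path $\gamma$ of basepoints.

First, on a cylinder we keep the usual equation for $A$, but let $\Phi$ follow a gradient flow instead of being parallel. The rest points are then isolated and hyperbolic. Only moduli spaces of dimension zero and one are needed, and gluing at a reducible is no different from gluing at an irreducible.

Second, on a cobordism we use the frame to perturb the equation for $A$:
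\begin{equation}\label{eq:key}
F_A^+(z)+\int_0^1\Hol^A_{\gamma(t)\to z}\,\Phi(t)\,\omega^+(t,z)\,dt=0 ,
\end{equation}
where $\omega$ is an arbitrary $\R^3$-valued 2-form. These terms span at every connection, reducible or not, so transversality is easy. The price is that a bubble on $\gamma$ makes $\Phi$ jump, so that the limit solves a different equation. But a jump introduces only four parameters, its position and a rotation, while a bubble lowers the index by eight. Bubbling thus has codimension at least four.

Third, we rotate the frame by an element of $SO(3)$ where $\gamma$ leaves the cobordism $W$. The space of choices on $W$ then has the homology of $SO(3)$, so each $c\in H_*(SO(3);R)$ gives a map $F_W(c)$. Stretching a neck gives
\begin{equation}\label{eq:comp}
F_{W'\circ W}(cc')=F_{W'}(c')\,F_W(c),
\end{equation}
and this one formula yields invariance, functoriality and the module structure.

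\subsection*{Sources}
The framed configuration space and the use of a path $\gamma$ are as in \cite{AB,ME}, and the loss of the frame under bubbling is noted in \cite{ME}. Auxiliary Morse functions on critical manifolds are familiar from cascade complexes \cite{Fr}. Floer equations are coupled to finite-dimensional gradient flows in \cite{Hu,SS}, and \cite{Hu} also organizes continuation maps by cubical chains. The treatment of Uhlenbeck limits for holonomy terms follows Kronheimer \cite{Kr}, and the codimension count is in the spirit of the one for Donaldson's polynomials \cite[Chapter 9]{DK}. The gluing and orientation arguments are the usual ones of nondegenerate Floer theory \cite{Fl,FH,Do2}. The new ingredient is \eqref{eq:key}, together with the count of jumps.

Besides standard elliptic theory and the Sard--Smale theorem, we quote the basic properties of holonomy perturbations, Uhlenbeck's compactness theorem, and Donaldson's results on orientations and excision. Each is stated where it is used. No result of \cite{ME} is used before Section \ref{sec:compare}.

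\subsection*{Conventions}
Manifolds of dimension three and four are connected and oriented. We fix $p>4$, so that $L^p_1\subset C^0$, and write $q$ for the conjugate exponent. Unlabelled norms are $L^p_1$ norms for configurations and $L^p$ norms for values of the equations.

\subsection*{Organization}
Section \ref{sec:crit} chooses the data on a 3-manifold. Section \ref{sec:moduli} contains the analysis, and Section \ref{sec:or} the orientations. Theorem \ref{main} is proved in Section \ref{sec:floer}, and Section \ref{sec:compare} makes the comparison with \cite{ME}.

\section{Critical points and perturbations}\label{sec:crit}

\subsection{Holonomy perturbations}
Fix $(Y,E)$, a basepoint $b$, a metric, and a connection on $\det E$. Connections on $E$ will induce this one, so they are the same as connections on the bundle $\g$ of traceless skew-Hermitian endomorphisms. A connection is \emph{flat} if it is flat on $\g$, and \emph{reducible} if its holonomy on $E$ is abelian. Gauge transformations have determinant one. A \emph{frame} at $b$ is an oriented isometry $\phi\colon\R^3\to\g_b$. We identify each tangent space of the space $P$ of frames with $\g_b$ by the adjoint action. The gauge group modulo $\pm1$ acts freely on pairs $(B,\phi)$ of a connection and a frame, with quotient $\widetilde{\mathcal B}$.

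Take immersions $q_1,\dots,q_N\colon S^1\times D^2\to Y$ which agree near $\{1\}\times D^2$, a smooth conjugation-invariant function $k$ on $U(2)^N$, and a bump form $\nu$ on $D^2$. These define the function
\[
B\longmapsto\int_{z\in D^2}k\big(\Hol^B_{q_1(\cdot,z)},\dots,\Hol^B_{q_N(\cdot,z)}\big)\,\nu .
\]
A \emph{cylinder function} is a smooth function of finitely many such integrals. We use two standard facts; see \cite[\S5.5]{Do2} and \cite[\S3]{KM2}.
\begin{enumerate}
\item[(P1)] The $L^2$ gradient of a cylinder function is a smooth map from $C^s$ connections to $C^s$ forms, for every real $s\ge0$. For $s=0$ it is bounded, as is each of its derivatives. Its first derivative is uniformly bounded on $L^s$ for $1\le s\le\infty$.
\item[(P2)] Holonomies around loops at $b$, read in the frame $\phi$, separate points and tangent vectors of $\widetilde{\mathcal B}$. Cylinder functions separate gauge orbits of connections, and at an irreducible connection they separate tangent vectors modulo the orbit.
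\end{enumerate}
We also allow infinite sums of cylinder functions, with coefficients decreasing fast enough for (P1) to hold.

Given such a function $f$, put $L=\mathrm{cs}+f$, normalized so that $\grad L=*F_B+\grad f$, and let $H_B$ be the Hessian of $L$. By Uhlenbeck's theorem \cite{Uh1}, the critical set is compact modulo gauge, and the critical points of a small perturbation lie near it. A critical point $\alpha$ is \emph{nondegenerate} if $H_\alpha$ is injective on $\ker d_\alpha^*$.

\begin{lemma}\label{lem:nondeg}
If $E$ is weakly admissible, there is a cylinder function $f$, with $\grad f=0$ at every reducible connection, for which all critical points of $L$ are nondegenerate.
\end{lemma}

\begin{proof}
Call a cylinder function given by $k=\sum|g_ig_j-g_jg_i|^2$ a \emph{commutator function}. It is nonnegative and vanishes at reducibles, so its gradient vanishes there too. At any irreducible connection, some commutator function is positive. Say that a cylinder function \emph{avoids the reducibles} if it vanishes wherever some fixed commutator function is sufficiently small.

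If $b_1(Y)>0$, there is no reducible flat connection, and we put $f_0=0$. If $b_1(Y)=0$, there are finitely many, and we let $f_0$ be a commutator function whose loops generate $\pi_1Y$. At a reducible flat $\alpha$, the Hessian of $\mathrm{cs}$ on $\ker d_\alpha^*$ has kernel $H^1(Y;\g_\alpha)$. A cocycle $a$ gives a homomorphism $\pi_1Y\to\R^3\rtimes SO(3)$. If the Hessian of $f_0$ vanishes on $a$, then the generators commute to first order, so this homomorphism has abelian image. The image is then finite, so it fixes a point of $\R^3$, and $a$ is a coboundary. Thus the Hessian of $f_0$ is definite on $H^1(Y;\g_\alpha)$. For small $\epsilon>0$, the reducible critical points of $\mathrm{cs}+\epsilon f_0$ are therefore nondegenerate.

They are in particular isolated, so the irreducible critical points form a compact set. By (P2), finitely many cylinder functions which avoid the reducibles separate the vectors in the kernels of the Hessians along this set. By Sard's theorem, adding a small generic linear combination of them completes the proof.
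\end{proof}

\subsection{A vector field for the frame}
The critical set of $L$ in $\widetilde{\mathcal B}$ is now a finite union of orbits $P/\Gamma_\alpha$, where $\Gamma_\alpha$ is the stabilizer of $\alpha$. Give $P$ its bi-invariant metric and each orbit the quotient metric, and choose a Morse--Smale function on each orbit. By (P2), finitely many holonomies embed the union of the orbits in some $U(2)^N$. So our Morse functions extend to a smooth function $h(B,\phi)$ of these holonomies. Put
\begin{equation}\label{eq:X}
X(B,\phi)=\grad_\phi h(B,\phi)+\sum_j\chi_j(B)\,\phi\,\eta_j\ \in\ \g_b .
\end{equation}
Here $\eta_j\in\R^3$, and the $\chi_j$ are cylinder functions vanishing near the critical set. They will be chosen in Proposition \ref{prop:cyl}.

A \emph{rest point} is a point of $\widetilde{\mathcal B}$ at which $\grad L$ and $X$ vanish, that is, a critical point of one of the Morse functions. There are finitely many, and we fix a smooth representative of each.

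\section{Moduli spaces of instantons}\label{sec:moduli}

\subsection{The equations on cylinders and cobordisms}
On $\R\times Y$ we consider pairs $u=(A,\Phi)$, where $A$ is a connection and $\Phi$ is a frame along $\gamma(t)=(t,b)$. Write $B(t)$ for the restriction of $A$ to $\{t\}\times Y$, and $\nabla_tB=\iota_{\partial_t}F_A$. The equations are
\begin{equation}\label{eq:cyl}
\nabla_tB+\grad L(B)=0,\qquad \nabla_t\Phi+X(B,\Phi)=0 .
\end{equation}
The first is the usual perturbed ASD equation, and does not involve $\Phi$.

Let $(W,\bE)$ be a cobordism from $(Y,E)$ to $(Y',E')$, with an embedded path $\gamma\colon[0,1]\to W$ between the basepoints. Attach ends $(-\infty,0]\times Y$ and $[1,\infty)\times Y'$ to obtain $\widehat W$, and extend $\gamma$ to $\R$.

\begin{definition}
A \emph{datum} on $W$ consists of a metric on $\widehat W$ extending the product metrics on the ends, a rotation $r\in SO(3)$, and gauge-equivariant maps
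\[
V(t,A,\phi)\in L^\infty(W;\Lambda^2\otimes\g),\qquad Z(t,A,\phi)\in\g_{\gamma(t)} .
\]
These are defined for $t\in[0,1]$, continuous connections $A$ on $W$, and frames $\phi$ at $\gamma(t)$. They must satisfy the following.
\begin{enumerate}
\item[(D1)] They are smooth in $(A,\phi)$, and they and each of their derivatives are uniformly bounded. They are continuous in $t$ outside a fixed finite set, with $V$ measured in $L^p$.
\item[(D2)] Suppose that $g_jA_j\to A$ locally uniformly off a finite set, for gauge transformations $g_j$ defined off that set. Then for almost every $t$, we have $g_jV(t,A_j,g_j^{-1}\phi)\to V(t,A,\phi)$ almost everywhere, and likewise for $Z$.
\end{enumerate}
A family of data is \emph{smooth} if the metric and $r$ vary smoothly and (D1) holds with the parameter added to the variables $(A,\phi)$.
\end{definition}

Given a datum, we impose \eqref{eq:cyl} on the ends, and on $W$ we impose
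\begin{equation}\label{eq:cob}
\Big(F_A+\int_0^1V(t,A,\Phi(t))\,dt\Big)^{\!+}=0,\qquad \nabla_t\Phi+Z(t,A,\Phi)=0 .
\end{equation}
The frame is to be continuous, except that $\Phi(1^+)=\Phi(1^-)\,r$.

\begin{example}\label{ex:pi}
Fix an auxiliary metric on $\widehat W$, product on the ends. For each $t\in[0,1]$ and almost every $z\in W$, there is a unique shortest geodesic from $\gamma(t)$ to $z$, and it lies in $W$. Let $\mathcal P$ be the separable Banach space of pairs $\pi=(\omega,\eta)$, where $\omega\in C^0([0,1]\times W;\Lambda^2T^*W\otimes\R^3)$ and $\eta\in C^0([0,1];\R^3)$. Put
\[
V_\pi(t,A,\phi)(z)=\Hol^A_{\gamma(t)\to z}\,\phi\,\omega(t,z),\qquad Z_\pi(t,A,\phi)=\phi\,\eta(t).
\]
Condition (D1) holds because the geodesics have bounded length and vary continuously where they are unique. Condition (D2) holds because a point other than $\gamma(t)$ lies on the geodesic to $z$ only for a null set of $z$. We write $\mathfrak d+\pi$ for the result of adding these terms to a datum $\mathfrak d$.
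\end{example}

\begin{example}\label{ex:comp}
Given data $\mathfrak d$ on $W$ and $\mathfrak d'$ on $W'\colon Y'\to Y''$, insert a \emph{neck} $[0,T]\times Y'$ between $W$ and $W'$, and impose \eqref{eq:cyl} there. The terms on the neck satisfy (D2), since a finite set meets only finitely many slices. Replacing $\Phi$ by $\Phi r^{-1}$ on the neck and on $W'$, we obtain a datum $\mathfrak d\#_T\mathfrak d'$ on $W'\circ W$ with rotation $rr'$.
\end{example}

Consider the bundles over $\widehat W$ with determinant $\det\bE$ which are identified with $E$ and $E'$ on the ends. Up to isomorphism they differ only in their relative second Chern class, that is, by adding instantons. A \emph{configuration} from a rest point $x$ to a rest point $y$ is a pair $u=(A,\Phi)$ of class $L^p_{1,\mathrm{loc}}$ on one of these bundles, which differs from $x$ and $y$ on the ends by terms in $L^p_1$. Gauge transformations are of class $L^p_{2,\mathrm{loc}}$, and differ from $\pm1$ on each end by a term in $L^p_2$. For $w=(a,\varphi)\in L^p_1$ we write $u+w=(A+a,e^\varphi\Phi)$.

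By (P1) and (D1), the equations define a smooth map $\F$ from configurations to $L^p$. Its derivatives satisfy bounds independent of the length of any neck. We write $M(x,y)$ for its zero set modulo gauge. The same definitions apply to $\R\times Y$, where solutions are called \emph{trajectories}.

\subsection{Linear analysis}
The infinitesimal gauge action at $u$ is $\bd\xi=(-d_A\xi,\xi|_\gamma)$. On the ends and necks, transport $\Phi(t)$ along shortest geodesics in $\{t\}\times Y$. This gives a frame $\Psi$ at almost every point. Let $\Psi'w$, a section of $\g$, be its derivative in the direction $w$. Since $\Psi$ is equivariant, $\Psi'\bd\xi=\xi$. Let $\mu$ equal $1$ on the ends and necks and $0$ elsewhere, and put
\[
\bd^\dagger w=-d_A^*a+\mu\,\Psi'w,\qquad\text{so that}\qquad \bd^\dagger\bd=d_A^*d_A+\mu .
\]

\begin{lemma}\label{lem:slice}
The operator $\bd^\dagger\bd\colon L^p_2\to L^p$ is invertible, and $\ker\bd^\dagger$ is a slice for the gauge action at $u$. The constants are independent of the length of any neck.
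\end{lemma}

\begin{proof}
Pair $\bd^\dagger\bd\xi$ with $|\xi|^{s-2}\xi$, for $s=2$ or $p$. Kato's inequality, and the Poincar\'e inequality $\int v^2\le C\int(|dv|^2+\mu v^2)$ for $v=|\xi|^{s/2}$, give $\|\xi\|_{L^s}\le C\|\bd^\dagger\bd\xi\|_{L^s}$. With local elliptic estimates, the case $s=p$ shows that the operator is bounded below, and the case $s=2$ shows that its range contains the compactly supported sections. So it is invertible.

Suppose that $g(u+w)=u+w'$ on a compact connected piece meeting $\gamma$, with $w$ and $w'$ small. Then $d_Ag=ga-a'g$, and $g$ is close to $\pm1$ on $\gamma$. Hence, on this piece,
\begin{equation}\label{eq:gauge}
\|g\mp1\|_{L^p_2}\le C(\|w\|+\|w'\|).
\end{equation}
Summing over pieces gives the same estimate globally, and the inverse function theorem now gives the slice.
\end{proof}

The same proof applies if $\mu$ is decreased to $0$ on a neck of fixed length, so it will not matter for orientations whether we regard such a neck as part of $W$. We will also use \eqref{eq:gauge} to \emph{patch} gauges: if a configuration is close to $u$ in some gauge on each of several overlapping pieces, then cutting off the logarithms of the transition functions gives one gauge for all, at the cost of a constant factor.

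Put $\D_u=(\bd^\dagger,d\F_u)\colon L^p_1\to L^p$. At a solution, $\D_u$ is onto exactly when $d\F_u$ is.

\begin{lemma}\label{lem:hyp}
At the constant trajectory on a rest point $x=(\alpha,\phi)$, the operator $\D_x$ is invertible.
\end{lemma}

\begin{proof}
We first show that $\D_x$ kills no nonzero $w=e^{i\lambda t}(a+c\,dt,\varphi)$, where $\lambda\in\R$ and $a,c,\varphi$ are independent of $t$. The equation $d\F_xw=0$ reads
\[
i\lambda a-d_\alpha c+H_\alpha a=0,\qquad i\lambda\varphi+c(b)+dX(a,\varphi)=0 .
\]
By nondegeneracy, the component of $a$ in $\ker d_\alpha^*$ vanishes. After subtracting some $\bd(e^{i\lambda t}\xi)$, we may therefore assume that $a=0$ and that $\varphi$ is orthogonal to $\operatorname{Lie}\Gamma_\alpha\subset\g_b$. Then $d_\alpha c=0$, so $c(b)\in\operatorname{Lie}\Gamma_\alpha$. The map $dX(0,\cdot)$ is the Hessian of $h(\alpha,\cdot)$, which is symmetric with kernel $\operatorname{Lie}\Gamma_\alpha$. So the second equation gives $c=0$ and $\varphi=0$. Thus $w=\bd(e^{i\lambda t}\xi)$, and $\bd^\dagger w=0$ becomes $(\lambda^2+d_\alpha^*d_\alpha+1)\xi=0$. Hence $w=0$.

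The rest is the Fourier argument of \cite{Ta}. On $(\R/\Z)\times Y$, the operator $e^{-i\lambda t}\D_xe^{i\lambda t}$ is, up to a compact term, $d/dt$ plus a self-adjoint elliptic operator. So it has index zero. Its kernel is spanned by Fourier modes, so it is invertible. Given $v$ supported in $[0,1]\times Y$, let $w_\lambda$ be the unique solution of
\[
\D_xw_\lambda=\sum_ne^{i\lambda n}v(\cdot-n),\qquad w_\lambda(t+1)=e^{i\lambda}w_\lambda(t).
\]
It is smooth and periodic in $\lambda$. Its average $w$ over $\lambda$ therefore solves $\D_xw=v$, and has norm at most $C(1+n^2)^{-1}\|v\|$ on $[n,n+1]\times Y$. Summing over translates gives a bounded right inverse. By the uniqueness of $w_\lambda$, it is a left inverse on compactly supported sections, and hence everywhere.
\end{proof}

Say that an operator on $\widehat W$ has \emph{ASD type} if it has the form $(-d_A^*,d_A^+)\oplus\nabla_t+K$ and converges on each end to an invertible translation-invariant operator, its \emph{limit}. Here $K$ is to be bounded from $C^0$ to $L^\infty$, and to act separately on $W$ and on each slice of the ends. Patching parametrices shows that such operators are Fredholm. By Lemma \ref{lem:hyp}, every $\D_u$ has ASD type. For a given metric, bundle and limits, these operators form a convex set. So $\ind u=\ind\D_u$ depends only on the bundle and on $x,y$. By excision, adding an instanton raises the index by $8$ \cite[\S7.1]{DK}.

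An \emph{augmentation} of an operator is obtained by adding finitely many variables and equations, with compactly supported coefficients.

\begin{lemma}\label{lem:linglue}
Let $\D_1,\D_2$ be invertible augmented operators of ASD type, the outgoing limit of $\D_1$ being the incoming limit of $\D_2$. Join the two manifolds by a neck $[0,T]\times Y$. Suppose that $\D_T$ is $o(1)$-close to $\D_1$ before time $2T/3$ and to $\D_2$ after time $T/3$. Then $\D_T$ is invertible for large $T$, with uniformly bounded inverse.
\end{lemma}

\begin{proof}
Take cutoff functions with $\beta_1^2+\beta_2^2=1$, varying only on $[T/3,2T/3]$ and with derivatives $O(1/T)$. They commute with the operators up to $O(1/T)$. So $\beta_1\D_1^{-1}\beta_1+\beta_2\D_2^{-1}\beta_2$ is a two-sided inverse of $\D_T$ up to $o(1)$.
\end{proof}

Every Fredholm operator has an invertible augmentation, so the index is additive under this splicing.

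\subsection{Transversality}
A \emph{solution with $m$ jumps} is defined like a solution, except that $\Phi$ may have arbitrary jump discontinuities at $m$ points of $\gamma$. Its index is that of any configuration with the same bundle and limits.

\begin{definition}
A smooth family of data over a manifold $S$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] the parametrized moduli spaces with $\ind+\dim S\le2$ are cut out transversely, and
\item[(R2)] every solution with $m$ jumps satisfies $\ind+\dim S+4m\ge0$.
\end{enumerate}
We say that $(f,X)$ is regular if the same holds on $\R\times Y$, with $S$ a point.
\end{definition}

We need a simple case of unique continuation \cite{AN}.

\begin{lemma}\label{lem:uc}
Let $Q=\pm{*d_{B_0}}$ for a fixed connection $B_0$. Suppose that $w\in L^2_1([0,T]\times Y)$ satisfies $\|\dot w+Qw\|_{L^2(Y)}\le C\|w\|_{L^2(Y)}$ for almost all $t$. If $w$ vanishes at one time, then $w=0$.
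\end{lemma}

\begin{proof}
We may assume that $w(0)=0$. Let $\beta$ equal $1$ on $[0,T-\delta]$ and vanish at $T$, and put $v=e^{\kappa(T-t)^2/2}\beta w$. Since $Q$ is symmetric, integration by parts gives
\[
\kappa\|v\|_{L^2}^2=2\big\langle\dot v,(Q+\kappa(T-t))v\big\rangle\le\|\dot v+(Q+\kappa(T-t))v\|_{L^2}^2\le2C^2\|v\|_{L^2}^2+C'e^{\kappa\delta^2}.
\]
On $[0,T-\delta]$ we have $|v|^2\ge e^{\kappa\delta^2}|w|^2$. Letting $\kappa\to\infty$ shows that $w=0$ there.
\end{proof}

In the next two proofs, an element of the cokernel of $d\F_u$ is written $(\psi,\zeta)\in L^q$. Here $\psi$ is dual to the equation for $A$, and $\zeta$ to the equation for $\Phi$.

\begin{proposition}\label{prop:cyl}
Every weakly admissible pair has a regular $(f,X)$.
\end{proposition}

\begin{proof}
Start from Lemma \ref{lem:nondeg}. Let $\chi_j$ be a dense sequence among the cylinder functions which avoid the reducibles and vanish near the critical set. We add $\sum a_j\chi_j$ to $f$ and use the $\chi_j$ in \eqref{eq:X}, with $(a_j,\eta_j)$ small in a weighted $\ell^1$ space. This does not change the critical set or the Hessians. By the Sard--Smale theorem, (R1) follows if every $(\psi,\zeta)$ which annihilates these variations is zero.

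By (P1) and elliptic regularity, we may take $A$ smooth and in temporal gauge. Testing against $\varphi$ shows that $\zeta$ solves a homogeneous linear ODE. If $\zeta=0$, then testing against $a$ gives
\begin{equation}\label{eq:adj}
\dot\psi=H_{B(t)}\psi,\qquad d_{B(t)}^*\psi=0 .
\end{equation}
This system has injective symbol, so by (P1) its solutions lie in $L^s_{1,\mathrm{loc}}$ for all finite $s$.

Suppose first that $B(t)=\alpha$ is constant. Testing against $c(t)\,dt$, with $d_\alpha c=0$, gives $\zeta\perp\operatorname{Lie}\Gamma_\alpha$. So $\zeta$ lies in the cokernel of the linearized gradient flow on $P/\Gamma_\alpha$, and it vanishes by the Morse--Smale condition. Expanding \eqref{eq:adj} in eigenvectors gives $\psi=0$.

Suppose now that $B$ is not constant. By Lemma \ref{lem:uc}, two solutions of $\dot B=-\grad L$ which agree at one time are equal. Hence $B(t)$ is never critical, and its stabilizer is independent of $t$. Also no two of the $B(t)$ are gauge equivalent, since otherwise $\|\dot B\|_{L^2}$ would be periodic. If $B$ were reducible, its curvature would be a real 2-form solving $\dot F=-d{*F}$ and decaying at both ends. It would then vanish, and $B$ would be constant. So every $B(t)$ is irreducible.

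Fix $t_0$. The closure of the trajectory is compact modulo gauge. So (P2) gives cylinder functions $\mathbf f=(f_1,\dots,f_l)$ such that the curve $\mathbf f(B(t))$ is immersed at $t_0$, and its value at $t_0$ is taken at no other time and at no critical point. We include among them a commutator function positive at $B(t_0)$. Our variations then approximate $\kappa\circ\mathbf f$ for every $\kappa$ supported near $\mathbf f(B(t_0))$. Using these in $X$ gives $\zeta(t_0)=0$, so $\zeta=0$.

Now \eqref{eq:adj} shows that $\langle\psi,\dot B\rangle$ is constant. It is integrable, so it is zero. Both $\psi$ and $\dot B$ are orthogonal to the gauge orbit. If $\psi(t_0)\ne0$, we can therefore enlarge $\mathbf f$ and choose local coordinates in which the curve is the first axis and $d\mathbf f(\psi(t_0))=\partial/\partial x_2$. Let $\kappa$ be $x_2$ times a narrow bump function. Then $\int d(\kappa\circ\mathbf f)(\psi)\,dt>0$, a contradiction. This proves (R1).

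Given a trajectory with jumps, continue the first and last branches of $\Phi$ to $t=0$ by solving the ODE, and discard the other branches. This gives a solution with one jump, at $t=0$, which is a Fredholm problem of index $\ind+3$. The argument above applies to this problem too. So generically $\ind+3\ge0$, which gives (R2).
\end{proof}

\begin{proposition}\label{prop:cob}
Let $\sigma$ be a smooth family of data over $S$, and let $\lambda>0$ be a smooth function on $S$. Then $\sigma+\lambda\pi$ is regular for a residual set of $\pi\in\mathcal P$. Likewise, for fixed $T$, the family $(\sigma+\pi)\#_T(\sigma'+\pi')$ is regular for a residual set of $(\pi,\pi')$.
\end{proposition}

\begin{proof}
Let $(\psi,\zeta)$ annihilate the variations of $\pi$. Since frames and holonomies are isomorphisms, varying $\omega$ gives $\psi=0$ on $W$, and varying $\eta$ gives $\zeta=0$ on $[0,1]$. The term $V$ now drops out of the adjoint equations. So $\zeta$ solves a homogeneous linear ODE and vanishes everywhere. Then $\psi$ lies in $L^2_{1,\mathrm{loc}}$ and solves \eqref{eq:adj} on the ends, and $\psi=0$ by Lemma \ref{lem:uc}. The Sard--Smale theorem gives (R1).

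Consider a solution with $m\ge1$ jumps. On the ends the equation for $A$ does not involve $\Phi$. So if there are jumps on an end, we may continue the outermost branch up to $\partial W$ and discard the other branches on that end. We may thus assume that the jumps are at $0\le t_1<\dots<t_m\le1$. Continue every branch across $[0,1]$. We obtain solutions $\Phi_0$ on $(-\infty,1]$, $\Phi_1,\dots,\Phi_{m-1}$ on $[0,1]$, and $\Phi_m$ on $[0,\infty)$ of the equation for the frame. With $t_0=0$ and $t_{m+1}=1$, they satisfy
\[
\Big(F_A+\sum_{i=0}^m\int_{t_i}^{t_{i+1}}V(t,A,\Phi_i(t))\,dt\Big)^{\!+}=0\quad\text{on }W .
\]
Regard $A$, the $\Phi_i$ and the $t_i$ as unknowns, except that a $t_i$ equal to $0$, $1$ or a point of discontinuity in (D1) is held fixed. By (D1) this is a $C^1$ Fredholm problem. Each extra branch adds $3$ to the index and each $t_i$ adds at most $1$, so the index is at most $\ind+\dim S+4m$.

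For an element of the cokernel which annihilates the variations of $\omega$, we have $\psi=0$ on $W$ as before. Each $\zeta_i$ then solves a homogeneous ODE and vanishes at a finite endpoint of its interval, so $\zeta_i=0$. Hence $\psi=0$. The Sard--Smale theorem holds for $C^1$ maps of negative index, so the problems of negative index have no solutions for generic $\pi$. This is (R2).

For the last statement, treat the neck in the same way as an end.
\end{proof}

\subsection{Compactness}
Write $Y_n=[n-1,n+1]\times Y$, and call this a \emph{slab}.

\begin{lemma}\label{lem:neck}
There are $\epsilon,C>0$ with the following property. Let $u$ solve \eqref{eq:cyl} on $[0,N]\times Y$, and let $\epsilon_n$ be its distance modulo gauge from a rest point $x$ on $Y_n$. If $\epsilon_n\le\epsilon$ for $0<n<N$, then in some gauge $u=x+w$ with
\[
\|w\|\le Ce,\qquad e=\epsilon_1+\epsilon_2+\epsilon_{N-2}+\epsilon_{N-1}.
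\]
\end{lemma}

\begin{proof}
Patching gives a gauge in which $\|w\|_{Y_n}\le C(\epsilon_{n-1}+\epsilon_n+\epsilon_{n+1})$, with undefined terms omitted. Let $\beta$ cut off in the first and last unit intervals. Since $d\F_xw$ is quadratically small, $\|d\F_x(\beta w)\|\le C(e+\epsilon\|w\|)$. Write $\beta w=\bd\xi+w'$ with $\bd^\dagger w'=0$. By Lemma \ref{lem:hyp},
\[
\|w'\|\le C(e+\epsilon\|w\|).
\]
We claim that $\epsilon_n\le\|w'\|_{Y_n}+C\epsilon\|w\|_{Y_n}$ for $2\le n\le N-2$. This is clear if $\|w'\|_{Y_n}\ge\|w\|_{Y_n}$. Otherwise $\|\xi\|_{L^p_2(Y_n)}\le C\|\bd\xi\|_{Y_n}\le2C\|w\|_{Y_n}$, and the claim follows by applying the gauge transformation $e^{-\xi}$. Summing $p$th powers gives $\|w\|\le C(e+\epsilon\|w\|)$. Now take $\epsilon$ small.
\end{proof}

Fix this $\epsilon$, small enough that overlapping slabs cannot be within $\epsilon$ of different rest points. Call a slab \emph{quiet} if the solution is within $\epsilon$ of a rest point on it. Letting $N\to\infty$, we see that a solution which is quiet on every slab of a half-cylinder differs from a rest point by a term in $L^p_1$.

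We use Uhlenbeck's theorem in the following form; see \cite{Uh1,Uh2}, \cite[\S4.4]{DK} and \cite[\S3]{Kr}.

\begin{theorem}[Uhlenbeck]\label{thm:uhl}
Let $A_j$ be $L^p_{1,\mathrm{loc}}$ connections on a 4-manifold with converging metrics. Suppose that on each compact set $F_{A_j}$ is bounded in $L^2$ and $F^+_{A_j}$ is bounded in $L^\infty$. Then along a subsequence, $|F_{A_j}|^2$ concentrates exactly on a discrete set $\Sigma$. After gauge transformations defined off $\Sigma$, the $A_j$ converge weakly in $L^p_{1,\mathrm{loc}}$ off $\Sigma$ to a connection $A$, which is of class $L^p_{1,\mathrm{loc}}$ on a bundle over the whole manifold. At each point of $\Sigma$, the bundle of $A_j$ is obtained from that of $A$ by adding a positive number of instantons. The convergence is strong if $F^+_{A_j}$ converges in $L^p_{\mathrm{loc}}$.
\end{theorem}

To \emph{splice} configurations with matching limits, cut them off to their common rest points far along the ends, and join them by long necks.

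\begin{proposition}\label{prop:compact}
Let $u_j$ be solutions from $x$ to $y$ of a fixed index. They may be nonconstant trajectories, solutions for data in a compact smooth family, or solutions for $\mathfrak d_j\#_{T_j}\mathfrak d_j'$ with $\mathfrak d_j,\mathfrak d_j'$ in such families and $T_j\to\infty$. Then a subsequence converges to a chain $v_1,\dots,v_l$ of solutions with jumps, with matching limits. One of these lies on each cobordism and the others lie on cylinders. There are integers $k_i\ge0$ such that $v_i$ has at most $k_i$ jumps and
\[
\ind u_j=\sum_i(\ind v_i+8k_i).
\]
A piece on a cylinder with $k_i=0$ is nonconstant. If every $k_i=0$, then the distance modulo gauge from $u_j$ to a splice of the $v_i$ tends to zero.
\end{proposition}

\begin{proof}
\emph{Energy.} Along the ends and necks $L$ decreases, and $f$ is bounded. On a cobordism $F^+$ is bounded. The index fixes the bundle, and hence the total Chern--Weil integral. So the total drop of $L$ is bounded, as is the $L^2$ norm of the curvature on each cobordism and each slab.

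\emph{Local limits.} Apply Theorem \ref{thm:uhl} around a cobordism, or to any sequence of translates. The connections converge locally uniformly off $\Sigma$. Since $\nabla_t\Phi_j$ is bounded, the frames subconverge locally uniformly on $\gamma\setminus\Sigma$, and the limit has one-sided limits at $\gamma\cap\Sigma$. All perturbation terms converge boundedly almost everywhere: by (D2) on a cobordism, and on cylinders because almost every slice misses $\Sigma$. So the limit is a solution with jumps only at $\gamma\cap\Sigma$, and the convergence is strong off $\Sigma$.

\emph{Boundedly many slabs are not quiet.} Call the drop of $L$ over $[n-2,n+2]$ the energy of $Y_n$. On a sequence of slabs with energy tending to zero there is no concentration, so a subsequence converges to a constant connection together with a segment of a gradient line of $h$. The segments at distance at least $\epsilon$ from the rest points form a compact set, so on each of them $h$ drops over $[n,n+1]$ by at least some $4c>0$. Choose a continuous nondecreasing function $\varrho$, within $c$ of the identity and constant near each value of $h$ at a rest point. Put $h_n=\varrho\big(h(B(n),\Phi(n))\big)$.

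There is then an $e_0>0$ such that on every slab of energy less than $e_0$ we have $h_{n+1}\le h_n$, and $h_{n+1}\le h_n-c$ unless the slab is quiet. Indeed, take a limit of counterexamples. If the limiting segment is constant, both values of $h$ eventually lie in an interval where $\varrho$ is constant. If it is not, $h$ drops strictly, and it drops by at least $4c$ in a limit of slabs that are not quiet. Now $h$ is bounded, and boundedly many slabs have energy at least $e_0$. The claim follows.

\emph{Conclusion.} Pass to a subsequence along which the slabs that are not quiet stay at bounded distance from the cobordisms or from finitely many mutually diverging such slabs. Take local limits $v_i$ at these places, and let $k_i$ be the number of instantons lost. All distant slabs of $v_i$ are quiet, so by Lemma \ref{lem:neck} it has rest points as limits, and consecutive limits match. A piece on a cylinder with $k_i=0$ has a slab at distance at least $\epsilon$ from the rest points, so it is nonconstant. The bundle of $u_j$ is the spliced bundle with $\sum k_i$ instantons added, which gives the index formula. If every $k_i=0$, the convergence is strong on compact pieces. On the remaining necks and ends, Lemma \ref{lem:neck} bounds $u_j$ by its size on the bounding slabs, which is small when the compact pieces are large. Patching gives the last statement.
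\end{proof}

For regular data, (R2) gives the inequality on which the construction rests:
\begin{equation}\label{eq:codim}
\ind v_i+\dim S+8k_i\ \ge\ 4k_i .
\end{equation}

\subsection{Gluing}
Translation acts freely and properly on nonconstant trajectories. We fix it locally as follows. Given such a trajectory $v$, (P2) provides a function $\chi$ of holonomies, read in the frame, for which $\chi(v(t))$ is not constant. For a bump function $\beta$, the function $\int\beta(t'-t)\chi(u(t'))\,dt'$ is smooth in $(t,u)$. For suitable $\beta$, its $t$-derivative is nonzero at some $(t_0,v)$. Setting it equal to its value there defines a smooth function $t=\tau(u)$ near $v$, which we call a \emph{clock}. It depends only on a compact part of $u$, and it increases by $s$ when $u$ is delayed by $s$.

A clock is a submersion on a regular moduli space. Otherwise the translates of a critical point would give an interval of critical values, contrary to Sard's theorem. Its level sets therefore give charts on $M(x,y)/\R$. In particular, nonconstant trajectories have index at least one.

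Assume that all data are regular. A \emph{rigid piece} is either a point of a zero-dimensional parametrized moduli space on a cobordism, or a trajectory of index one together with an equation fixing the value of a clock. Augment $\D$ by the parameters in the first case, and by $d\tau$ in the second. In both cases the result is invertible.

\begin{proposition}\label{prop:glue}
Let $v_1,v_2$ be rigid pieces with matching limits, and let $v_T$ be their splice with neck length $T$. There is a $\delta>0$ such that for all large $T$, exactly one gauge class within $\delta$ of $v_T$ solves the equations, including any clock equations. Its distance from $v_T$ tends to zero, and its augmented operator satisfies the hypothesis of Lemma \ref{lem:linglue}.
\end{proposition}

\begin{proof}
The tails of the $v_i$ lie in $L^p_1$, so $\|\F(v_T)\|\to0$. By Lemma \ref{lem:slice}, it is enough to solve for $v_T+w$ with $\bd^\dagger w=0$. The linearization has a uniformly bounded inverse by Lemma \ref{lem:linglue}, and the second derivatives are uniformly bounded. Apply the contraction mapping theorem.
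\end{proof}

A \emph{cube} is a smooth family $\sigma$ of data over $[0,1]^k$. It is regular if its restriction to every open face is regular. Write $M_\sigma(x,y)$ for its parametrized moduli space.

\begin{corollary}\label{cor:ends}
For regular data and regular cubes, the following hold.
\begin{enumerate}
\item The zero-dimensional parts of $M(x,y)/\R$ and of $M_\sigma(x,y)$ are finite.
\item The ends of their one-dimensional parts correspond bijectively to matching pairs of rigid pieces. The clocks give a coordinate $T$ on each end.
\item For large $T$, the zero-dimensional part of $M_{\sigma\#_T\sigma'}(x,z)$ corresponds bijectively to the pairs of rigid pieces in $\bigcup_yM_\sigma(x,y)\times M_{\sigma'}(y,z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Add the number of parameters to both sides of the index formula in Proposition \ref{prop:compact}. The left side is then at most $2$. By \eqref{eq:codim}, every piece contributes at least $4k_i$ to the right side, so every $k_i=0$. Every trajectory contributes at least $1$. So the only broken limits are the pairs listed, and Proposition \ref{prop:glue} accounts for all solutions near them. In (2), invertibility of the augmented operator says that $T$ is a local coordinate. By uniqueness, the solutions near a given pair then form a single arc.
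\end{proof}

\section{Orientations}\label{sec:or}

An \emph{orientation} of a Fredholm operator is an orientation of its determinant line. By convexity, the two orientations of an operator of ASD type depend only on the bundle and the limits. An invertible augmentation, with its extra variables and equations ordered, determines an orientation. So Lemma \ref{lem:linglue}, with the usual rule of signs, defines an associative splicing of orientations, as in \cite{FH}. The canonical orientation of an invertible translation-invariant operator is a unit for it.

We quote two results of Donaldson (\cite[\S3]{Do1}; see also \cite[\S7.1]{DK}).
\begin{enumerate}
\item[(O1)] For a $U(2)$-bundle over a closed 4-manifold, gauge transformations of determinant one preserve the orientations of $(-d_A^*,d_A^+)$.
\item[(O2)] Excision identifies the orientations before and after an instanton is added. The identification is local, so it commutes with splicing, and it does not depend on where the instanton is placed.
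\end{enumerate}

Recall also that a \emph{homology orientation} of $W\colon Y\to Y'$ is an orientation of $H^1(W)\oplus H^+(W)\oplus H^1(Y)$. By Hodge theory, this is an orientation of the scalar operator $(-d^*,d^+)+\epsilon\mu$ for small $\epsilon>0$. Homology orientations are composed by splicing these operators; compare \cite[\S25.2]{KM1}.

\begin{proposition}\label{prop:or}
After choices for each 3-manifold, a homology orientation of $W$ orients all the operators $\D_u$. These orientations are gauge invariant and compatible with splicing, and the constant trajectories are positive.
\end{proposition}

\begin{proof}
For each $(Y,E)$, choose a splitting $E=\det E\oplus\mathbb C$, and a connection $\theta$ on $\g=\R\oplus\det E$ preserving the two summands. For small $\epsilon>0$, the operator
\[
\big((-d_\theta^*,d_\theta^+)+\epsilon\big)\oplus(\nabla_t-1)
\]
on $\R\times Y$ is invertible. We use it as a reference limit, and denote it also by $\theta$.

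Gauge transformations preserve the orientations of any operator of ASD type. To see this, splice on cylinders to make both limits reference limits, and discard the invertible summand $\nabla_t-1$. Then cap off both ends, which is possible because $\Omega_3^{SO}(\mathbb{CP}^\infty)=0$. A gauge transformation extends over each cap by $\pm1$, and (O1) applies.

On $W$, take the bundle $\det\bE\oplus\mathbb C$ with a split connection extending $\theta$ and $\theta'$. The resulting operator is the sum of the scalar operator, a complex-linear operator, and $\nabla_t-1$. So the homology orientation orients it. By (O2), this orients the operators from $\theta$ to $\theta'$ on all our bundles, compatibly with splicing. Call these orientations positive.

Finally, for each rest point $x$, choose an oriented operator $o_x$ on the cylinder from $\theta$ to $\D_x$, and let $o_x^{-1}$ be its inverse under splicing. Call an orientation $o$ from $x$ to $y$ positive if the splice $o_x\,o\,o_y^{-1}$ is positive. Then units are positive, and so are splices of positive orientations.
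\end{proof}

\section{Floer homology}\label{sec:floer}

Fix a regular $(f,X)$ and the choices of Proposition \ref{prop:or}. Let $\widetilde C(Y,E)$ be the free $R$-module on the rest points. The index modulo $8$ gives it a relative grading. Put
\[
\partial x=\sum_yn(x,y)\,y,
\]
where $n(x,y)$ counts the trajectories of index one modulo translation, each with the sign of $d\tau$.

Near an end of a one-dimensional $M(x,z)/\R$, the clocks $(\tau_1,\tau_2)$ of the two pieces are coordinates on $M(x,z)$. By Propositions \ref{prop:glue} and \ref{prop:or}, the sign of these coordinates is the product of the signs of the pieces. The same holds for $(\tau_1,\tau_2-\tau_1)$, so this product is the sign of the end. Hence $\partial^2=0$. We write $\widetilde I(Y,E;R)$ for the homology.

For a regular $k$-cube $\sigma$ on $W$, orient $M_\sigma$ with the parameters first. Let
\[
m(\sigma)\colon\widetilde C(Y,E)\to\widetilde C(Y',E')
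\]
count its zero-dimensional part. This map is homogeneous for the relative gradings. It vanishes if $\sigma$ is degenerate, that is, independent of one coordinate, since $M_\sigma$ then has no isolated points. Counting the boundary points and ends of the one-dimensional part gives
\begin{equation}\label{eq:chain}
m(\partial\sigma)+\partial\,m(\sigma)-(-1)^k\,m(\sigma)\,\partial=0 .
\end{equation}
In the last term, the clock of the incoming trajectory tends to $-\infty$ and must be moved past $k$ parameters. Similarly, Corollary \ref{cor:ends}(3) gives, for large $T$,
\begin{equation}\label{eq:product}
m(\sigma\#_T\sigma')=(-1)^{kk'}\,m(\sigma')\,m(\sigma).
\end{equation}
Here the $k'$ parameters of $\sigma'$ are moved past an operator of index $-k$.

\begin{lemma}\label{lem:cubes}
The complex of $R$-linear combinations of regular cubes on $W$, modulo degenerate cubes, has homology $H_*(SO(3);R)$. The isomorphism is induced by the rotation $r$.
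\end{lemma}

\begin{proof}
The metrics and the terms $V,Z$ form a convex set, so the statement holds for the complex of all smooth cubes. By Proposition \ref{prop:cob}, any chain $c$ becomes regular after adding a generic $\pi$. The prism $c+\lambda\pi$, $0\le\lambda\le1$, joins $c$ to $c+\pi$, so every class has a regular representative. If $c$ is regular, then so is this prism for generic $\pi$, by the same proposition. So a regular cycle $c=\partial e$ is homologous, through regular chains, to the boundary of the regular chain $e+\pi$.
\end{proof}

For $c\in H_k(SO(3);R)$, choose a regular cycle representing it, and let
\[
F_W(c)\colon\widetilde I(Y,E;R)\to\widetilde I(Y',E';R)
\]
be the map induced by $(-1)^{k(k-1)/2}m(c)$. By \eqref{eq:chain} and Lemma \ref{lem:cubes}, it is well defined and linear in $c$. The construction is natural under diffeomorphisms of $(W,\bE,\gamma)$. Homotopic arcs in a 4-manifold are ambient isotopic, so $F_W(c)$ depends only on the morphism in $\mathsf{Cob}$.

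\begin{proposition}\label{prop:functor}
Formula \eqref{eq:comp} holds. If the same choices are used at both ends of $[0,1]\times Y$, then $F_{[0,1]\times Y}(1)$ is the identity.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cob}, we may represent $c$ and $c'$ by regular cycles such that $c\#_Tc'$ is regular for every positive integer $T$. By Example \ref{ex:comp}, this cycle represents the Pontryagin product $cc'$. Now apply \eqref{eq:product} and the identity $\binom{k+k'}2=\binom k2+\binom{k'}2+kk'$.

For the second statement, use \eqref{eq:cyl} itself as the datum on $[0,1]\times Y$, with $r=1$. It is regular. Its solutions of index zero are the constant trajectories, and these are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:functor}, the maps $F_{[0,1]\times Y}(1)$ form a transitive system of isomorphisms between the groups defined by different choices. So $\widetilde I(Y,E;R)$ is well defined. Put
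\[
a\cdot c=F_{[0,1]\times Y}(c)\,a,\qquad \widetilde I(W)=F_W(1).
\]
By the same proposition, the first formula defines a unital right action, in which $H_k(SO(3);R)$ raises the grading by $k$, and the second defines a functor. Both $\widetilde I(W)(a\cdot c)$ and $(\widetilde I(W)a)\cdot c$ equal $F_W(c)\,a$, so the cobordism maps are module maps.

If $E$ is trivialized, take $\theta$ to be the trivial connection, and grade $x$ by the index from $\D_x$ to $\theta$ modulo $8$. On $[0,1]\times Y$, with any metrics at the two ends, the operator from $\theta$ to $\theta$ has three times the index of the scalar operator, which is zero. So the transitive system preserves this grading.
\end{proof}

\section{Comparison with the Morse--Bott complex}\label{sec:compare}

Nothing above depends on this section. Here we use \cite[\S\S6.1--6.2]{ME} freely, since it defines the object with which we compare.

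The complex $\widetilde{CI}$ of \cite{ME} is generated by geometric chains $\rho\colon Q\to\alpha$ in the critical orbits, on which $SO(3)$ acts from the right. Its moduli spaces consist of pairs $(A,\Phi)$ with $\Phi$ parallel. The differential is the boundary of $\rho$ plus its fiber products with the compactified spaces of trajectories, and the cobordism map $\widetilde F_W$ is given by fiber products with the compactified spaces on $\widehat W$. In dimensions up to $10$ the moduli spaces are regular, do not bubble, and compactify to topological manifolds with corners.

\begin{proposition}
For each regular perturbation in the sense of \cite{ME}, there is a relatively graded isomorphism $\Theta\colon H(\widetilde{CI})\to\widetilde I(Y,E;R)$. For every cobordism in the category of \cite{ME}, and homogeneous $a$ and $c$,
\[
\Theta\big(\widetilde F_W(a)\cdot c\big)=\pm F_W(c)\,\Theta(a),
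\]
with a sign depending only on the cobordism and the degrees.
\end{proposition}

Taking $W$ to be a product compares the two actions, and taking $c=1$ compares the cobordism maps.

\begin{proof}
\emph{Common data.} The perturbations of \cite{ME} on $Y$ are sums of cylinder functions. Enlarge $W$ to contain the region where the perturbation is not translation invariant. It is then a datum in which $V$ does not depend on $t$ or $\phi$. Condition (D2) holds because almost all of the loops involved miss a given finite set. Regularity in the sense of \cite{ME} says that no $(\psi,0)$ with $\psi\ne0$ lies in a cokernel. So the proofs of Propositions \ref{prop:cyl} and \ref{prop:cob} work with only the vectors $\eta$ varied, and we may compute $\widetilde I$ and $F_W$ without changing the equation for $A$.

When $X=0$, the proof of Lemma \ref{lem:hyp} applies with $i\lambda$ replaced by $\delta+i\lambda$, for small $\delta>0$. So each critical orbit gives an invertible limit in a weighted norm, and Proposition \ref{prop:or} orients the moduli spaces of \cite{ME} relative to their incoming orbits. The orientations of \cite[Chapter 5]{ME} are also compatible with splicing and with adding instantons. So, up to ordering conventions, the two systems differ by a sign for each orbit, which we absorb into the generators, and a sign for each cobordism.

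\emph{The map.} For $t_0\in\R$, multiply $X$ and $Z$ by a cutoff function which is $0$ for $t\le t_0$ and $1$ for $t\ge t_0+1$. Then $\Phi$ is parallel near $-\infty$ and is determined by its value there. So a solution is the same as a framed instanton in the sense of \cite{ME}. Those solutions which start on the orbit $\alpha$ and converge to the rest point $y$ form a submanifold $N^W_{t_0}(\alpha,y)$, whose codimension is the Morse index of $y$. Write $N(\alpha,y)$ for this space on the cylinder, with $t_0=0$.

The chains transverse to the countably many evaluation maps from these spaces, and from their fiber products with the spaces of \cite{ME}, form a quasi-isomorphic subcomplex. On it, put
\[
\Theta\rho=\sum_y\#\big(Q\times_\alpha N(\alpha,y)\big)\,y .
\]
This vanishes on degenerate chains, since $\rho$ is an immersion at every point counted.

\emph{The identities.} Consider the one-dimensional spaces $Q\times_\alpha N(\alpha,y)$. Consider also the one-dimensional spaces $Q\times_\alpha N^W_{t_0}(\alpha,y)$ in which $t_0$ varies over $\R$ and $r$ over a cycle representing $c$. These lie over moduli spaces of framed instantons of dimension at most $7$, so there is no bubbling. Apart from the contribution of $\partial Q$, their ends are once-broken solutions of two kinds.

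If the breaking occurs where the cutoff is $1$, it occurs at a rest point. Proposition \ref{prop:glue} then applies, with the weighted norm on the incoming end, and gives one end for each broken solution.

If the breaking occurs where $\Phi$ is parallel, the limit is a point of a fiber product over a critical orbit. The corner charts of \cite{ME}, together with the position $t_0$, give a collar near this point. On the collar, the conditions of meeting $\rho$ and of converging to $y$ are locally the vanishing of a continuous map to Euclidean space, which has a transverse zero on the boundary. By homotopy invariance of degree, the signed number of ends is the sign of this zero.

Counting ends in the first family shows that $\Theta$ is a chain map, up to sign. In the second family, the ends with $t_0\to+\infty$ give $\Theta(\widetilde F_W(\rho)\cdot c)$, and those with $t_0\to-\infty$ give $\pm m(c)\Theta\rho$. The remaining ends form a chain homotopy between the two.

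\emph{Isomorphism.} Lift both complexes to $\Z$-graded ones, so that $L$ is real-valued on generators, and filter them by $L$. The filtrations are finite in each degree, and $\Theta$ preserves them. On the associated graded complexes only constant connections contribute. There $\Theta$ intersects a chain in an orbit with the stable manifolds of $h$, which is the classical quasi-isomorphism to the Morse complex. So $\Theta$ is a quasi-isomorphism.
\end{proof}

\end{document}
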